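\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Eu}{\mathsf{N}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Aut}{Aut}

\title[All-loop renormalization on complex manifolds]{All-loop renormalization for holomorphic field theories on arbitrary complex manifolds}
\author{Claude}
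\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that holomorphic field theories need no counterterms, at any loop order, on any complex manifold with any smooth Hermitian metric.
This was known on affine space and on closed real-analytic K\"ahler manifolds.
The regularization uses a heat kernel built from $\dbar^*$ with its torsion term removed.
Some modification is necessary: on a compact manifold, $\dbar^*$ itself makes all holomorphic theories finite if and only if the metric is K\"ahler.
We apply the result to obtain a local formula for the anomaly to all orders.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classical holomorphic field theory depends only on a complex structure, but to quantize it one chooses a Hermitian metric.
The metric determines a heat kernel, which cuts off Feynman integrals at a short scale $\epsilon$.
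For most field theories the integrals diverge as $\epsilon \to 0$, and counterterms have to be subtracted.
A theory is {\em finite} if no subtraction is needed.
This paper asks on which complex manifolds, and for which metrics, holomorphic theories are finite.

In complex dimension one, finiteness for flat metrics is due to Li \cite{Li1,Li2}.
Building on work of Costello and Li \cite{CL}, Williams \cite{Wil} defined holomorphic theories on every complex manifold and proved that on flat $\CC^d$ they are finite at one loop.
He remarked that other Hermitian metrics might produce one-loop divergences.
After work of Budzik, Gaiotto, Kulp, Wu and Yu on Laman graphs \cite{BGKWY}, Wang \cite{Wang} proved finiteness on $\CC^d$ at all loops, and Wang and Williams \cite{WW} added flat topological directions.
The strongest result we know on curved spaces is that of Wang and Yan \cite{WY1,WY2}.
They prove finiteness at all loops on closed real-analytic K\"ahler manifolds, with real-analytic bundle metrics.
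This leaves out general smooth metrics, as well as every non-K\"ahler manifold, such as the Hopf manifolds and most compact twistor spaces.

We prove three results.
\begin{enumerate}
\item On {\em every} complex manifold, every smooth Hermitian metric admits a heat kernel regularization in which all Feynman weights of a holomorphic theory converge (Theorem \ref{thm: main}).
For a graph with $m$ edges the error is $O(\epsilon |\log \epsilon|^{m-1})$.
For a K\"ahler metric one can take the usual regularization, defined by $\dbar^*$.
\item On a compact complex manifold, the quantum master equation is equivalent to the vanishing of a local functional that involves only holomorphic derivatives of the fields.
At $b$ loops it comes from graphs with at most $(d-1)b+2$ vertices (Theorem \ref{thm: anomaly}).
\item For {\em every} non-K\"ahler metric on a compact manifold, the usual regularization has a one-loop divergence.
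It occurs in the $\beta\gamma$ system coupled to an abelian gauge field $A$, and is a nonzero multiple of
\[
\frac{1}{\epsilon} \int_X \partial \omega_g \wedge A \wedge (\partial A)^{d-2},
\]
where $\omega_g$ is the fundamental form of the metric (Theorem \ref{thm: div}).
\end{enumerate}

The divergence is caused by a torsion term in $\dbar^*$, so we delete that term.
The resulting operator does not square to zero unless the metric is K\"ahler, so it is not a gauge fixing operator in the strict sense of Costello \cite{Cos}.
Averaging it along the heat flow nevertheless gives a symmetric propagator that is a homotopy between heat kernels.
These are the properties needed to formulate renormalization group flow and the quantum master equation.

The proof of finiteness has two steps.
First we show that the propagator is a Gaussian times a polynomial in $y = (\bar z - \bar w)/t$ and $\dd y$.
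The variable $y$ comes from \cite{BGKWY,Wang}.
In the real-analytic K\"ahler case this structure was discovered by Wang and Yan \cite[Theorem 4.3]{WY1}, using Getzler rescaling.
We derive it from a filtration that survives in the presence of torsion.
Then we bound graph integrals of such kernels by Li's method of integration by parts \cite{Li1}, together with Kirchhoff's formulas as in \cite{Li1,Wang} and the sectors of Hepp \cite{Hepp}.
The new observation in this step is that the linear system behind Li's method remains uniformly invertible when its coefficients are perturbed.
This replaces the wonderful compactifications of \cite{WY2} and needs no analyticity.

Wang and Yan also show that heat kernel, principal value and zeta function regularizations agree in their setting.
We consider only heat kernels.

\subsection*{Notation and conventions}
\begin{itemize}
\item $X$ is a complex manifold of dimension $d \geq 1$ with a smooth Hermitian metric $g$, and $\omega_g = \sqrt{-1}\, g_{i\bar j}\, \dd z_i \wedge \dd \bar z_j$.
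Repeated coordinate indices are summed.
\item The operators $\partial_i = \partial/\partial z_i$ and $\partial_{\bar j} = \partial/\partial \bar z_j$ act on coefficients in holomorphic coordinates and frames.
Contraction with $\partial/\partial \bar z_j$ is written $\iota_j$.
\item Commutators, transposes, integral kernels and fiber integrals obey the Koszul sign rule.
Functionals are taken modulo constants.
\item A form depending on $t>0$ is {\em negligible} if it extends smoothly to $t=0$ and vanishes there to infinite order.
\end{itemize}

\section{Holomorphic theories on Hermitian manifolds}

\subsection{A recollection of holomorphic field theory}

Following \cite{Wil}, a free holomorphic theory consists of a graded holomorphic bundle $V$ of finite rank, a nondegenerate graded skew pairing $V \otimes V \to K_X[d-1]$, and a skew-adjoint holomorphic differential operator $Q^{hol}$ on $V$ of degree one and square zero.
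The fields and their differential are
\[
\sE = \Omega^{0,*}(X,V), \qquad Q = \dbar + Q^{hol}.
\]
Integrating the pairing gives a $(-1)$-shifted symplectic form $\omega_V$.

A local functional is of {\em holomorphic type} if each homogeneous component is a locally finite sum of terms
\[
\alpha \mapsto \int_X c \wedge D_1 \alpha \wedge \cdots \wedge D_k \alpha .
\]
Here $c$ is a smooth $(d,*)$-form supported in a chart, and the $D_a$ are holomorphic differential operators from $V$ to functions on that chart.
An {\em interaction} is a formal power series $I$ in $\hbar$ of such functionals, of degree zero and at least cubic modulo $\hbar$.
The interaction of any classical holomorphic theory in the sense of \cite{Wil} is an example.

\subsection{Adapted gauges}

\begin{dfn}
An {\em adapted gauge} for $g$ is an operator $Q^{GF}$ on $\sE$ which is graded self-adjoint for $\omega_V$ and has the local form
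\begin{equation}\label{eq: gauge}
Q^{GF} = Z^j \iota_j, \qquad Z^j = - g^{i \bar j} \partial_i + b^j,
\end{equation}
where the $b^j$ are smooth endomorphisms of $V$ of degree zero.
\end{dfn}

\begin{lem}
Adapted gauges exist for every $g$.
\end{lem}
\begin{proof}
The form \eqref{eq: gauge} is preserved by holomorphic changes of coordinates and frames, so a partition of unity gives a global operator of this form.
The derivation $\iota_j$ is graded skew for $\omega_V$, because its image contains no form of top degree.
The operator $\partial_i$ is skew up to an endomorphism of $V$.
Hence the transpose of an operator \eqref{eq: gauge} is again of that form.
Take the average of the two.
\end{proof}

We compare this with $\dbar^*$.
Let $\psi^j$ be multiplication by $\dd \bar z_j$.
Its Hermitian adjoint is $\chi^j = g^{j \bar l} \iota_l$, and the adjoint of $\iota_l$ is $g_{l \bar n}\psi^n$.
The Chern connection on $(0,*)$-forms is $\nabla_i = \partial_i$, $\nabla_{\bar i} = \partial_{\bar i} - \overline{\Gamma^l_{ij}}\, \psi^j \iota_l$, where $\Gamma^l_{ij}\, g_{l \bar n} = \partial_i g_{j \bar n}$.
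Taking the adjoint of $\dbar = \psi^i \nabla_{\bar i} + \overline{\Gamma^l_{ij}}\, \psi^i \psi^j \iota_l$ and reordering gives
\begin{equation}\label{eq: dbarstar}
\dbar^* = - \chi^i \partial_i - T + b^j \iota_j, \qquad T = (\partial_i g_{j \bar n})\, \chi^i \chi^j \psi^n,
\end{equation}
for some smooth $b^j$.
Hermitian metrics on the graded pieces of $V$ affect only the $b^j$.
If $g$ is K\"ahler then $T=0$.
In that case $\dbar^*$ is an adapted gauge whenever the metric on $V$ is {\em compatible}, by which we mean that $\dbar^*$ is self-adjoint for $\omega_V$.

Fix an adapted gauge.
Since $[Q,\iota_j] = \partial_{\bar j}$, we have
\begin{equation}\label{eq: H}
H := [Q, Q^{GF}] = Z^j \partial_{\bar j} + C^j \iota_j, \qquad C^j = [Q, Z^j].
\end{equation}
The operator $C^j$ is built from the $\partial_i$, the $\dd \bar z_l$ and smooth endomorphisms of $V$.
We assume that it has order at most one, so that $H$ is a generalized Laplacian.
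As $Z^j$ has scalar symbol, this holds whenever $Q^{hol}$ has order at most one.
It also holds in the translation invariant setting of \cite{Wil}.
Remark \ref{rmk: higher order} treats all other $Q^{hol}$.

\subsection{The propagator}\label{sec: propagator}

Suppose first that $X$ is compact.
Put
\[
G_t = \int_0^1 e^{-stH}\, Q^{GF}\, e^{-(1-s)tH} \,\dd s .
\]
Let $K_t$ be the kernel of $e^{-tH}$, and let $P_{\epsilon<L}$ be the kernel of $\int_\epsilon^L G_t \,\dd t$.
Both are smooth.
They are symmetric because $H$ and $Q^{GF}$, and hence $G_t$, are self-adjoint for $\omega_V$.
Since $Q$ commutes with $H$,
\begin{equation}\label{eq: homotopy}
\Big[Q, \int_\epsilon^L G_t \,\dd t\Big] = e^{-\epsilon H} - e^{-LH}.
\end{equation}
If $(Q^{GF})^2=0$ then $G_t = Q^{GF} e^{-tH}$, and $P_{\epsilon<L}$ is the propagator of \cite{Cos,Wil}.

As with Quillen's superconnections \cite{Qui}, the two kernels fit into one.
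Let $\theta$ be a parameter of degree one, and consider the generalized Laplacian
\begin{equation}\label{eq: bigH}
\HH = H + \theta Q^{GF} = Z^j \bar D_j + C^j \iota_j, \qquad \bar D_j = \partial_{\bar j} + \theta \iota_j,
\end{equation}
on $\CC[\theta] \otimes \sE$.
Duhamel's formula gives $e^{-t\HH} = e^{-tH} - t\theta\, G_t$.
Let $\KK$ be the kernel of $e^{-t\HH}$, with $\dd t/t$ substituted for $\theta$.
It is a form on $X \times X \times (0,\infty)$.
Its restriction to $t=L$ is $K_L$, and its integral over $[\epsilon,L]$ is $\pm P_{\epsilon<L}$.

If $X$ is not compact we use a fake heat kernel, as in \cite{Cos}.
Borel's lemma and a cutoff give a smooth family with the small $t$ expansion of Theorem \ref{thm: bgv}, supported in a fixed proper neighborhood of the diagonal.
We take $\KK$ to be its symmetrization, and define $P_{\epsilon<L}$ by the same integral.

\section{Regularization to all loops}

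\subsection{The renormalization group flow}

The flow of \cite[Chapter 2]{Cos} is the sum over connected graphs
\[
W(P_{\epsilon<L}, I) = \sum_\Gamma \frac{\hbar^{b(\Gamma)}}{|\Aut \Gamma|}\, W_\Gamma(P_{\epsilon<L}, I),
\]
where $b(\Gamma)$ is the number of loops.
The weight $W_\Gamma$ has $I$ at the vertices, $P_{\epsilon<L}$ on the edges, and fields on the legs.
Multiple edges and self-loops are allowed.
Finitely many graphs contribute to each power of $\hbar$ and polynomial degree.
Our main result is the following.

\begin{thm}\label{thm: main}
Let $X$ be a complex manifold with a smooth Hermitian metric.
Fix a free holomorphic theory, an adapted gauge, and an interaction $I$.
\begin{enumerate}
\item Let $\Gamma$ be a connected graph with $m \geq 1$ edges and $k \geq 1$ legs, and let $L>0$.
On compactly supported fields, $W_\Gamma(P_{\epsilon<L},I)$ has a limit $W_\Gamma(P_{0<L},I)$ as $\epsilon \to 0$.
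For fields $\alpha$ supported in a fixed compact set, there are $C$ and $N$ with
\[
\big| W_\Gamma(P_{\epsilon<L},I)(\alpha) - W_\Gamma(P_{0<L},I)(\alpha) \big| \leq C \epsilon\, (1+|\log \epsilon|)^{m-1} \|\alpha\|_{C^N}^k .
\]
\item If $X$ is compact, then $I[L] = \lim_{\epsilon \to 0} W(P_{\epsilon<L},I)$ is a prequantization to all orders in $\hbar$.
That is, it satisfies $I[L'] = W(P_{L<L'},I[L])$, has smooth first derivative, and has an asymptotic expansion
\[
I[L] \sim I + \sum_{r \geq 1} L^r I_r \qquad (L \to 0)
\]
in which each $I_r$ is local.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk: higher order}
If $C^j$ has order greater than one, we take $Q = \dbar$ and move the quadratic term defined by $Q^{hol}$ into $I$, as suggested in \cite{WW}.
This term is of holomorphic type.
The propagator now preserves the grading of $V$, while $Q^{hol}$ raises it.
Long chains of the new bivalent vertices therefore vanish, and the graph sums remain finite at each order.
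The proof below places no condition on valence, so Theorem \ref{thm: main} holds in this case too.
\end{rmk}

\subsection{The heat kernel near the diagonal}

Let $\varphi(z,w)$ be one quarter of the squared distance for the Riemannian metric defined by the symbol of $H$.
In a chart put $\xi = z-w$.
Near the diagonal $\varphi$ is smooth, and
\begin{equation}\label{eq: eikonal}
\varphi = g_{i \bar j}(w)\, \xi_i \bar\xi_j + O(|\xi|^3), \qquad g^{i \bar j}(z)\, \varphi_i \varphi_{\bar j} = \varphi,
\end{equation}
where subscripts on $\varphi$ denote derivatives in the first variable.

\begin{lem}\label{lem: phase}
Locally $\varphi = \bar\xi_j f_j$ with $f_j$ smooth.
On the diagonal, $\partial f_j/\partial z_i = -\partial f_j/\partial w_i = g_{i \bar j}$.
\end{lem}
\begin{proof}
Fix $w$, expand $\varphi$ as a formal series in $\xi,\bar\xi$, and let $\varphi'$ be the result of setting $\bar\xi = 0$.
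Since $g^{i\bar j}\varphi_{\bar j} = \xi_i + O(|\xi|^2)$, equation \eqref{eq: eikonal} gives $(\xi_i + O(|\xi|^2))\,\partial_i \varphi' = \varphi'$.
So the lowest nonzero homogeneous part of $\varphi'$ would have degree one.
As $\varphi'$ vanishes to third order, $\varphi'=0$.
Lemma \ref{lem: division} now gives the $f_j$.
By \eqref{eq: eikonal}, $f_j = 0$ and $\partial f_j/\partial z_i = g_{i\bar j}$ on the diagonal.
Differentiating $f_j(w,w)=0$ gives the last equality.
\end{proof}

The next notion is, up to the remainder term, the ``regular expression'' of \cite{WY1}.

\begin{dfn}
A smooth form in $\dd \bar z, \dd \bar w, \dd t$ on $X \times X \times (0,\infty)$, with values in an external product of holomorphic bundles, is {\em regular} if:
\begin{enumerate}
\item it is negligible away from the diagonal;
\item near each point of the diagonal, in any holomorphic chart and frames, it is the sum of a negligible form and $e^{-\varphi/t} a$, where $a$ is a polynomial in
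\[
y_j = \bar\xi_j/t \quad \text{and} \quad \dd y_j
\]
whose coefficients are forms smooth up to $t=0$.
\end{enumerate}
\end{dfn}

By Lemma \ref{lem: phase} we have $\varphi/t = y_j f_j$.
It follows that holomorphic differential operators in either variable preserve regularity.
So do multiplication by smooth functions and exchange of the two variables.

\begin{prop}\label{prop: regular}
The kernel $\KK$ is regular.
\end{prop}
\begin{proof}
We may ignore the symmetrization in the noncompact case.
Treat $\theta$ as a constant.
By Theorem \ref{thm: bgv}, $\KK$ is negligible off the diagonal and has an expansion $e^{-\varphi/t} \sum_{r \geq 0} t^{r-d} u_r$ which formally solves the heat equation in $z$.
By \eqref{eq: bigH} and \eqref{eq: eikonal}, that equation reads
\begin{equation}\label{eq: transport}
(Y - d + r)\, u_r = - \HH\, u_{r-1}, \qquad u_{-1}=0,
\end{equation}
where
\[
Y = g^{i \bar j}\big(\varphi_i \bar D_j + \varphi_{\bar j}\, \partial_i + \varphi_{i \bar j}\big) - b^j \varphi_{\bar j} - C^{ji} \varphi_i\, \iota_j
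\]
and $C^{ji}$ is the coefficient of $\partial_i$ in $C^j$.

As odd generators we use $\theta$, $\dd \bar w_j$ and
\[
\eta_j = \dd \bar\xi_j - \bar\xi_j \theta .
\]
Then $\bar D_j \eta_l = 0$.
In these generators, therefore, $\bar D_j = \partial/\partial \bar\xi_j$ and $\iota_j = \partial/\partial \eta_j$.
Fix $w$ and pass to Taylor series in $\xi,\bar\xi$.
Let $\sF^k$ be the space of series all of whose monomials $\xi^\alpha \bar\xi^\beta \eta^J \theta^a \dd \bar w^K$ satisfy
\[
|\beta| + |J| - a \geq k .
\]
The spaces $\sF^k$ are preserved by $\partial_i$, by smooth matrix coefficients, and by multiplication by $\dd \bar z_j = \eta_j + \bar\xi_j \theta + \dd \bar w_j$.
The operators $\bar D_j$ and $\iota_j$ map $\sF^k$ to $\sF^{k-1}$.
Multiplication by $\varphi_i$ maps $\sF^k$ to $\sF^{k+1}$, by Lemma \ref{lem: phase}.
Hence
\[
\HH\, \sF^k \subset \sF^{k-1}, \qquad Y \sF^k \subset \sF^k .
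\]
Let $\Eu$ be the operator that counts degree in $\xi,\bar\xi$.
By \eqref{eq: eikonal}, $Y - d - \Eu$ strictly raises this degree.

We claim that $u_r \in \sF^{d-r}$.
By induction, the right side of \eqref{eq: transport} lies in $\sF^{d-r}$.
Let $u'$ be the sum of the monomials of $u_r$ outside $\sF^{d-r}$.
Then $(Y-d+r)u' \in \sF^{d-r}$.
Suppose $u' \neq 0$, and let $u'_\nu$ be its part of lowest degree $\nu$.
Taking parts of degree $\nu$ gives $(\nu + r) u'_\nu \in \sF^{d-r}$, so $\nu = r = 0$.
But at $\xi=0$ the coefficient $u_0$ is a multiple of the kernel of the identity of the fiber.
This is $\prod_j (\dd \bar z_j - \dd \bar w_j) = \eta_1 \cdots \eta_d$ times an element of $V_w \otimes V_w$, which lies in $\sF^d$.
This proves the claim.

Let $r \leq d$.
By the claim and Lemma \ref{lem: division}, $u_r$ is a finite sum of smooth multiples of monomials $\bar\xi^\beta \eta^J \theta^a \dd \bar w^K$ with $|\beta|+|J|-a \geq d-r$.
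After the substitution $\theta = \dd t/t$ we have $\eta_j = t \,\dd y_j$, and so
\[
t^{r-d}\, \bar\xi^\beta \eta^J \theta^a = t^{\,r-d+|\beta|+|J|-a}\, y^\beta (\dd y)^J (\dd t)^a .
\]
The exponent of $t$ on the right is nonnegative.
For $r>d$ the form $t^{r-d}u_r$ is already smooth up to $t=0$, and Borel's lemma gives a smooth form with Taylor series $\sum_{r>d} t^{r-d} u_r$.
Let $a$ be the sum of this form and the terms with $r \leq d$.
By Theorem \ref{thm: bgv}, $\KK - e^{-\varphi/t} a$ is negligible.
\end{proof}

\subsection{A reduction to analytic weights}

\begin{dfn}
Let $\Gamma$ be a finite graph with vertex set $\Gamma_0$ and edges $e = 1,\ldots,m$, where $e$ has endpoints $e_+$ and $e_-$.
Give each edge a scalar regular kernel $k_e$.
For a compactly supported smooth form $\Phi$ on $X^{\Gamma_0}$ of top holomorphic degree, the {\em analytic weight} is
\[
\Omega(\Phi) = \int_{X^{\Gamma_0}} \Phi \wedge \prod_{e=1}^m k_e(z_{e_+}, z_{e_-}, t_e) \;\in\; \Omega^*\big((0,\infty)^m\big).
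\]
\end{dfn}

Since $I$ is of holomorphic type, $W_\Gamma(P_{\epsilon<L},I)$ is a finite sum of integrals $\int_{[\epsilon,L]^m} \Omega(\Phi)$.
Each $k_e$ is a holomorphic derivative of a component of $\KK$, times cutoff functions, and is regular by Proposition \ref{prop: regular}.
The form $\Phi$ collects the coefficients of $I$ and the derivatives of the external fields.

Divide $(0,L]^m$ into sectors according to the order of the $t_e$.
After renumbering the edges, a sector is $t_1 \leq \cdots \leq t_m \leq L$.
On it we use coordinates $s = (\sigma,\ell)$ defined by
\[
t_e = s_e s_{e+1} \cdots s_m, \qquad \sigma = (s_1,\ldots,s_{m-1}) \in (0,1]^{m-1}, \qquad \ell = s_m \in (0,L].
\]
We call $[0,1]^{m-1} \times [0,L]$ the {\em closed cube}.

\begin{prop}\label{prop: estimate}
Let $c(\sigma,\ell;\Phi)$ be a coefficient of $\Omega(\Phi)$ in these coordinates, with $\Phi$ supported in a fixed compact set.
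\begin{enumerate}
\item[(a)] There are $C$ and $N$ such that $|c(\sigma,\ell;\Phi)| \leq C \|\Phi\|_{C^N}$ for all $\sigma$ and $\ell$.
\item[(b)] If $\Gamma$ is connected, then $c \sim \sum_{r \geq 0} \ell^r c_r(\sigma;\Phi)$ as $\ell \to 0$, uniformly in $\sigma$ and on $C^\infty$-bounded sets of $\Phi$.
Each $c_r(\sigma;\Phi)$ is the integral over the small diagonal of a differential operator applied to $\Phi$.
This operator has bounded order, and its coefficients are continuous in $\sigma$ and bounded in $C^\infty$.
\item[(c)] Let $\Gamma$ be connected and let $c$ be the coefficient of $\dd s_1 \cdots \dd s_{m-1}$.
Suppose $\Phi$ is supported in $U^{\Gamma_0}$ for a chart $U$, and lies in the ideal generated by the components of the differences $\bar z_v - \bar z_{v'}$ and their differentials.
Then $c_0(\sigma;\Phi) = 0$.
\end{enumerate}
\end{prop}

\subsection{Spanning forests}

Let $\Gamma'$ be obtained from $\Gamma$ by deleting some edges, and choose a root in each of its components.
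Let $n$ be the number of vertices that are not roots.
Let $\rho$ be the $m \times n$ signed incidence matrix of $\Gamma'$ on those vertices, with zero rows for deleted edges and self-loops.
It has rank $n$.
Writing $t$ for the diagonal matrix of the $t_e$, put
\[
\Lambda = \rho^{\top} t^{-1} \rho, \qquad M = t^{-1} \rho\, \Lambda^{-1}.
\]
The following is a form of Kirchhoff's theorem; compare \cite{Li1,Wang}.

\begin{lem}\label{lem: forests}
The matrices $M$ and $\ell^{-1}\Lambda^{-1}$ depend only on $\sigma$ and extend smoothly to $[0,1]^{m-1}$.
\end{lem}
\begin{proof}
Let $F$ run over the spanning forests, that is, the sets of $n$ edges for which the square submatrix $\rho_F$ is invertible.
For these, $\det \rho_F = \pm 1$.
Put $w_F = \prod_{e \in F} t_e^{-1}$.
Cramer's rule and the Cauchy--Binet formula give, for $a \in \CC^m$,
\[
M^\top a = \Lambda^{-1}\rho^\top t^{-1} a = \frac{\sum_F w_F\, \rho_F^{-1} (a|_F)}{\sum_F w_F}.
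\]
Build a forest $F_0$ by going through the edges in order, keeping each one whose row is independent of the earlier rows.
Then $F_0$ maximizes $|F \cap \{1,\ldots,i\}|$ for all $i$ at once.
The exponent of $s_i$ in $w_F$ is $-|F \cap \{1,\ldots,i\}|$.
So $w_F/w_{F_0}$ is a monomial in $\sigma$ with nonnegative exponents.
After division by $w_{F_0}$, the numerator and denominator above are polynomials in $\sigma$, and the denominator is at least $1$.
This proves the claim for $M$.
The other claim follows from $\Lambda^{-1} = M^\top t M$.
\end{proof}

\subsection{Integration by parts}

\begin{proof}[Proof of Proposition \ref{prop: estimate}]
{\em Step 1: localization.}
By a partition of unity, we may assume that $\Phi$ is supported in an arbitrarily small neighborhood of a point $(o_v) \in X^{\Gamma_0}$.
If $o_{e_+} \neq o_{e_-}$, then $k_e$ is negligible there.
On every other edge write $k_e$ as $e^{-\varphi/t_e}a_e$ plus a negligible form, and expand the product.
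In each term, delete the edges that carry a negligible factor.
Those factors are smooth up to $t_e=0$, and we treat them as coefficients.
Call the remaining graph $\Gamma'$.

The vertices of one component of $\Gamma'$ lie near a single point of $X$.
Choose coordinates centered there with $g_{i\bar j}(0) = \delta_{ij}$.
Let $\zeta$ denote the positions of the roots.
Let $x \in (\CC^d)^n$ denote the positions of the other vertices relative to their roots.
With matrices acting on the graph indices, $\xi_e = z_{e_+} - z_{e_-} = (\rho x)_e$ for $e$ in $\Gamma'$.
The integrand is $e^{-S}\Phi$ times a polynomial in $y = t^{-1}\rho \bar x$ and $\dd y$ with smooth coefficients, where
\[
S = \sum_{e \in \Gamma'} \frac{\varphi(z_{e_+},z_{e_-})}{t_e}.
\]
On a small enough neighborhood, \eqref{eq: eikonal} gives
\begin{equation}\label{eq: gaussian}
S \geq \tfrac12 S_0, \qquad S_0 = \sum_{e \in \Gamma'} \frac{|\xi_e|^2}{t_e} = \bar x^\top \Lambda x .
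\end{equation}

{\em Step 2: a change of coframe.}
Put $p = \Lambda \bar x$.
Then
\begin{equation}\label{eq: coframe}
\begin{aligned}
y &= Mp, & \dd y &= M \,\dd p + (\dd M)\, p, \\
\bar x &= \Lambda^{-1} p, & \dd \bar x &= \Lambda^{-1} \dd p + (\dd \Lambda^{-1})\, p .
\end{aligned}
\end{equation}
Substitute these expressions for $y$, $\dd y$ and $\dd \bar x$.
By Lemma \ref{lem: forests}, the matrices and their differentials are smooth on the closed cube.
Only terms containing all $nd$ of the forms $\dd p$ contribute to the fiber integral, and there the product of these forms may be replaced by $(\det \Lambda)^d \,\dd^{nd} \bar x$.
Thus $c$ is a finite sum of Lebesgue integrals
\begin{equation}\label{eq: withp}
(\det \Lambda)^d \int e^{-S}\, p^\beta\, h(\zeta,x,s) \,\dd x \,\dd \zeta .
\end{equation}
Here $h$ is a linear combination of the components of $\Phi$, with coefficients smooth in the positions and on the closed cube.

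{\em Step 3: removing the powers of $p$.}
By Lemma \ref{lem: phase}, $S = \sum_e y_e \cdot f(z_{e_+},z_{e_-})$.
The vector $y$ is antiholomorphic in $x$.
So the vector of holomorphic derivatives of $S$ is
\[
\partial_x S = (\rho^\top + E)\, y = (1 + EM)\, p,
\]
where $E$ is a smooth matrix function of the positions.
It is independent of $t$, and by Lemma \ref{lem: phase} it vanishes at $(o_v)$.
Since $M$ is bounded, we can choose the neighborhood in Step 1 so that $\|EM\| \leq \frac12$ for {\em all} $t$.
Then $B = (1+EM)^{-1}$ is smooth in the positions and on the closed cube, and
\[
p\, e^{-S} = - B\, \partial_x e^{-S}.
\]
Since $\partial_x p = 0$, integration by parts gives, for each component $p_a$,
\[
\int e^{-S}\, p_a\, p^\beta\, h \,\dd x = \int e^{-S}\, p^\beta \sum_{a'} \frac{\partial (B_{aa'} h)}{\partial x_{a'}} \,\dd x .
\]
Repeating this reduces \eqref{eq: withp} to
\begin{equation}\label{eq: J}
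J = (\det \Lambda)^d \int e^{-S}\, h(\zeta,x,s) \,\dd x \,\dd \zeta .
\end{equation}
Now $h$ is obtained from $\Phi$ by a differential operator in $x$ whose coefficients are smooth in the positions and on the closed cube.
A linear change of variables shows that for each $\nu$ the quantity
\begin{equation}\label{eq: moments}
(\det \Lambda)^d \int_{\CC^{nd}} (1+S_0)^\nu e^{-S_0/2} \,\dd x
\end{equation}
is finite and independent of $t$.
Together with \eqref{eq: gaussian}, this proves (a).

{\em Step 4: the expansion.}
If an edge was deleted, then $h$ contains a derivative of a negligible factor.
As $t_e \leq \ell$, it follows that $J = O(\ell^\nu)$ for all $\nu$.
So assume $\Gamma' = \Gamma$ is connected, with its single root at $\zeta$.

By Taylor's formula, $\varphi(z,w) = \kappa_{z,w}(z-w)$ for a smooth family of real quadratic forms $\kappa_{z,w}$.
We may assume $\kappa_{z,w} \geq \frac12|\cdot|^2$ on our neighborhood.
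Put $\ell = \lambda^2$ and $t = \lambda^2 \tau$, and replace $x$ by $\lambda x$.
With the convention that $x_v = 0$ at the root,
\[
J = (\det \Lambda(\tau))^d \int \exp\Big( - \sum_e \frac{\kappa_{\zeta + \lambda x_{e_+},\, \zeta + \lambda x_{e_-}}(\xi_e)}{\tau_e} \Big)\, h(\zeta, \lambda x, \sigma, \lambda^2) \,\dd x \,\dd \zeta .
\]
This makes sense for $|\lambda| \leq \sqrt L$.
Form $S_0$ using $\tau$.
Since $\tau_e \leq 1$ and $\Gamma$ is connected, $|x|^2 \leq C S_0$.
Every derivative of the integrand in $\lambda$ and $\zeta$ is therefore bounded by some $C(1+S_0)^\nu e^{-S_0/2}$, uniformly in $\sigma$.
By \eqref{eq: moments}, $J$ is smooth in $\lambda$, with derivatives bounded uniformly in $\sigma$.
The substitution $x \mapsto -x$ shows that $J$ is even in $\lambda$.
Its Taylor coefficients at $\lambda = 0$ are integrals over $\zeta$ of derivatives of $h$ at $x=0$, multiplied by Gaussian moments.
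The same bound shows that these moments are smooth in $\zeta$, uniformly in $\sigma$.
This proves (b).

In case (c), take the coordinates of Step 1 to be affine in those of $U$.
Each term of $\Phi$ has a factor $\bar x_a$ or $\dd \bar x_a$, which we rewrite by \eqref{eq: coframe}.
By Lemma \ref{lem: forests}, $\Lambda^{-1}$ and the $\dd\sigma$ components of $\dd \Lambda^{-1}$ are smooth multiples of $\ell$.
So $c = O(\ell)$ by Step 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Proposition \ref{prop: estimate}(a), $\Omega(\Phi)$ is absolutely integrable over each sector.
The part of a sector outside $[\epsilon,L]^m$ is the set $s_1 \cdots s_m < \epsilon$.
Its Lebesgue measure in the $s$ coordinates is $\epsilon \sum_{j<m} \log^j(L/\epsilon)/j!$.
This proves (1).

For (2), we have $W(P_{\epsilon<L'},I) = W(P_{L<L'}, W(P_{\epsilon<L},I))$.
The kernel $P_{L<L'}$ is smooth, so we may let $\epsilon \to 0$ and obtain the flow equation.
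Graphs with no edges contribute $I$.
For the others, integrate Proposition \ref{prop: estimate}(b) over $\sigma$ and over $0 < \ell \leq L$.
This gives an expansion in positive powers of $L$ with local coefficients.

Smooth first derivative means that, with all inputs but one fixed, a weight is given by pairing the remaining input with a smooth section that depends continuously on the others.
To see this, take the vertex carrying the remaining input as a root in Step 1.
Step 3 does not differentiate that input.
Every $\zeta$-derivative of $S$ is bounded by $CS_0$.
By \eqref{eq: moments}, the integral \eqref{eq: J} over all other positions is then smooth in the position of that root, uniformly in $s$.
\end{proof}

\section{Chiral anomalies at all loops}

In this section $X$ is compact.
Let $\Delta_L$ and $\{-,-\}_L$ be the BV operator and bracket defined by $K_L$, with the sign conventions of \cite[Chapter 5]{Cos}.
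The quantum master equation asks for the vanishing of
\[
\Theta[L] = Q I[L] + \hbar \Delta_L I[L] + \tfrac12 \{I[L],I[L]\}_L .
\]
For an edge $e$ of $\Gamma$, let $W_{\Gamma,e}(P_{\epsilon<L},K_L,I)$ be the weight with the kernel of $\Delta_L$ on $e$ and the propagator on all other edges.

\begin{thm}\label{thm: anomaly}
The limit $\Theta = \lim_{L \to 0} \Theta[L]$ exists and is a local functional of holomorphic type.
It is given by
\[
\Theta = QI + \tfrac12\{I,I\} + \sum_{\Gamma} \frac{\hbar^{b(\Gamma)}}{|\Aut \Gamma|} \sum_{e} \lim_{L \to 0} \lim_{\epsilon \to 0} W_{\Gamma,e}(P_{\epsilon<L},K_L,I),
\]
where $\Gamma$ runs over connected graphs with $b(\Gamma) \geq 1$ and at most $(d-1)\,b(\Gamma)+2$ vertices.
The family $I[L]$ satisfies the quantum master equation if and only if $\Theta = 0$.
\end{thm}

At one loop the bound is $d+1$, the size of the wheels in \cite{Wil}.
The Laman graphs that carry the anomaly on $\CC^d$ attain it \cite{BGKWY,Wang}.
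For real-analytic K\"ahler manifolds, a formula for the anomaly of each graph in terms of boundary integrals is given in \cite{WY2}.

\begin{proof}
The expression $\hbar \Delta_L I[L] + \frac12\{I[L],I[L]\}_L$ is the sum over all connected graphs with one marked edge, with the weights $W_{\Gamma,e}(P_{0<L},K_L,I)$.
Each such weight is a finite sum of integrals of analytic weights $\Omega(\Phi)$ over the face $t_e = L$ of $(0,L]^m$.
This face is a union of faces $\ell = L$ of sectors.
By Proposition \ref{prop: estimate}(b), each integral converges as $L \to 0$ to a local expression $\vartheta(\Phi)$, a signed sum of terms $\int c_0(\sigma;\Phi) \,\dd \sigma$.
Also $QI[L] \to QI$ by Theorem \ref{thm: main}.
So $\Theta$ exists and is local.

Work in a chart, with coordinates $(\zeta,x)$ as above.
By Proposition \ref{prop: estimate}(b) and (c), $\vartheta$ annihilates forms vanishing to high order at $x=0$, and also the ideal generated by $\bar x$ and $\dd \bar x$.
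Taylor expansion in $x$ and integration by parts in $\zeta$ give a finite sum
\begin{equation}\label{eq: holtype}
\vartheta(\Phi) = \sum_\beta \int \mu_\beta \wedge (\partial_x^\beta \Phi)\big|_{x = 0,\ \dd \bar x = 0},
\end{equation}
where the $\mu_\beta$ are smooth $(0,*)$-forms and we suppress the factor $\dd^{nd}x$ of $\Phi$.
Only holomorphic derivatives of the fields occur.
The functional $QI$ is of holomorphic type by Stokes' theorem.
Hence so is $\Theta$.

Next we count degrees.
By \eqref{eq: bigH}, $\HH$ never raises the sum of the Dolbeault degree and the degree in $\theta$.
So $\KK$ has degree at most $d$ in $\dd \bar z, \dd \bar w, \dd t$.
On a face, $m-1$ of the differentials are used by the $t$ variables, so the edges supply Dolbeault degree at most $dm - m + 1$.
By \eqref{eq: holtype}, only components of $\Phi$ of Dolbeault degree at most $d$ contribute.
If $\Gamma$ has $v$ vertices and $b$ loops, then $\vartheta = 0$ unless
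\[
dv \leq (d-1)m + 1 + d .
\]
As $m = v-1+b$, this says $v \leq (d-1)b+2$.
The only tree that remains has one edge, and it gives $\lim_{L \to 0} \frac12\{I,I\}_L = \frac12\{I,I\}$.
This proves the formula.

If every $\Theta[L]$ vanishes then $\Theta = 0$.
For the converse we follow the inductive argument of \cite[Chapter 5]{Cos}.
Let $\partial_P$ be contraction with $P = P_{L<L'}$.
By \eqref{eq: homotopy}, $e^{\hbar \partial_P}$ intertwines $Q + \hbar\Delta_L$ and $Q + \hbar\Delta_{L'}$.
So $\Theta[L']$ is a sum over connected graphs with $\Theta[L]$ at one vertex and $I[L]$ at the others.
Order the components $\Theta_{i,k}[L]$ lexicographically by the power $i$ of $\hbar$ and the polynomial degree $k$.
Suppose there is a first one that is nonzero for some $L$.
Since $I[L]$ is at least cubic modulo $\hbar$, graphs with edges contribute to it only through earlier components.
It is therefore independent of $L$ and equal to its limit, so $\Theta \neq 0$.
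\end{proof}

\section{One-loop divergences for non-K\"ahler metrics}

We now return to the gauge fixing operator $\dbar^*$.
Let $X$ be compact, of dimension $d \geq 2$.
Consider the $\beta\gamma$ system coupled to abelian holomorphic BF theory:
\[
V = \sO \oplus K_X[d-1] \oplus \sO[1] \oplus K_X[d-2], \qquad Q^{hol} = 0, \qquad I = \int_X \beta \wedge A \wedge \gamma .
\]
The fields in the four summands are $\gamma,\beta,A,B$.
The classical master equation holds because $A \wedge A = 0$.
Give $\sO$ the trivial metric and $K_X$ the metric induced by $g$.
The Hodge star shows that this choice is compatible.

\begin{thm}\label{thm: div}
Define $P_{\epsilon<L}$ using $\dbar^*$.
The one-loop term of $W(P_{\epsilon<L},I)$ of polynomial degree $d-1$, evaluated on $A \in \Omega^{0,1}(X)$, is
\[
\frac{c_d}{\epsilon} \int_X \partial \omega_g \wedge A \wedge (\partial A)^{d-2} + O(|\log \epsilon|)
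\]
as $\epsilon \to 0$, where $c_d \neq 0$ depends only on $d$.
If $g$ is not K\"ahler, the integral is nonzero for some $A$.
\end{thm}

Every metric on a curve is K\"ahler, so Theorems \ref{thm: main} and \ref{thm: div} give the following.

\begin{cor}
For a smooth Hermitian metric $g$ on a compact complex manifold, the following are equivalent:
\begin{enumerate}
\item $g$ is K\"ahler;
\item every holomorphic theory, with any compatible bundle metric, is finite at all loops in the gauge $\dbar^*$;
\item every such theory is finite at one loop in the gauge $\dbar^*$.
\end{enumerate}
\end{cor}

\begin{rmk}
A related failure is known in local index theory \cite{Bis,GNP,Iwa}.
There Bismut's condition $\partial \dbar \omega_g = 0$ is enough for the local supertrace of the heat kernel to converge.
Theorem \ref{thm: div} shows that it is not enough for finiteness.
Our computation is a variant of Getzler's rescaling \cite{Get}, and completes a square as in \cite{Bis}.
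\end{rmk}

\subsection{A symbol calculation}

Let $\Box = [\dbar,\dbar^*]$ act on $\Omega^{0,*}(X)$.
Filter differential operators by giving weight $2$ to $\partial_i$ and $\partial_{\bar j}$, and weight $1$ to $\psi^j$ and $\iota_j$.
Commutators lower the total weight by two.
So leading symbols form a graded commutative algebra, generated over functions by $\psi^j$, $\chi^j$ and the symbols $p_j, \bar p_j$ of $\partial_j, \partial_{\bar j}$.
With $T$ as in \eqref{eq: dbarstar}, put
\[
a_j = \partial T/\partial \chi^j, \qquad q_j = p_j + a_j .
\]
Since $\chi^j a_j = 2T$, the symbol of $\dbar^*$, in weight $3$, is
\begin{equation}\label{eq: sym1}
-\chi^j p_j - T = -\chi^j q_j + T .
\end{equation}
Write $A = A_l \psi^l$ and $A^j = g^{j \bar l} A_l$.
The commutator with $A$ induces the odd derivation with $\chi^j \mapsto A^j$ and $p_j \mapsto -\partial_j A$.
So $[\dbar^*,A]$ has weight $2$ and symbol
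\begin{equation}\label{eq: sym2}
- A^j q_j - \chi^j \partial_j A .
\end{equation}
The commutator with $\dbar$ kills $p_j$ and $\psi^j$, and acts on functions by $\psi^l \partial_{\bar l}$.
It sends $\chi^j$ to $g^{j \bar l} \bar p_l + a'_j$, where $a'_j = (\partial_{\bar n} g^{j \bar l})\psi^n \iota_l$.
So $\Box$ has weight $4$ and symbol
\begin{equation}\label{eq: sym3}
- (g^{j \bar l} \bar p_l + a'_j)\, q_j - R, \qquad R = (\partial_{\bar l} \partial_i g_{j \bar n})\, \psi^l \chi^i \chi^j \psi^n .
\end{equation}

The fiberwise supertrace $\str$ vanishes on endomorphisms of weight less than $2d$, and $\str(\chi^1 \cdots \chi^d \psi^1 \cdots \psi^d) = \pm \det(g)^{-1}$.
Let $\mathrm{vol}$ be $\det(g)$ times Lebesgue measure.

\begin{lem}\label{lem: supertrace}
Let $D$ be a differential operator on $\Omega^{0,*}(X)$ of weight at most $2d+2j$, with $j \geq 0$.
Then $\Str(D e^{-t\Box}) = O(t^{-d-\lfloor j/2 \rfloor})$.
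Suppose $j=0$ and the symbol of $D$ is a polynomial in the $q_i$, with coefficients free of $p$ and $\bar p$ and with constant term $D_0$.
Then
\[
\Str(D e^{-t\Box}) = (\pi t)^{-d} \int_X \str(D_0)\, \mathrm{vol} + O(t^{1-d}).
\]
\end{lem}
\begin{proof}
By Theorem \ref{thm: bgv}, the kernel of $De^{-t\Box}$ on the diagonal has a uniform expansion in integer powers of $t$.
We compute its coefficients at the origin of a chart with $g_{i\bar j}(0) = \delta_{ij}$.
Write the formal heat kernel at $(z,0)$ as $(\pi t)^{-d} e^{-\varphi/t} u$, where $u$ is a power series in $z,\bar z,t$ with constant term $1$.
Extend the filtration to such series by giving $z,\bar z$ weight $-2$ and $t$ weight $-4$.

Conjugation by $e^{\varphi/t}$ replaces $\partial_i$ by $\partial_i - \varphi_i/t$, and similarly for $\partial_{\bar j}$.
These still have weight $2$.
So a conjugated operator of weight $w$ raises weights by at most $w$.
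It acts on leading parts through its symbol, with coefficients frozen at $0$ and with $\varphi$ replaced by $|z|^2$.

As in \eqref{eq: transport}, $t$ times the heat equation has the form $(t\partial_t + \Eu + \sL)u = 0$.
Each term of $\sL$ either raises the power of $t$, or preserves it and raises the degree in $z,\bar z$.
This determines $u$ recursively from its constant term.
Since $\Box$ has weight $4$, the operator $\sL$ does not raise weights.
Hence $u$ has weight at most $0$, and its leading part is the unique solution of the frozen equation with constant term $1$.
By \eqref{eq: sym3} the frozen Laplacian is $-(\partial_{\bar i} + a'_i)(\partial_i + a_i) - R$.
The leading part of the heat kernel is therefore
\begin{equation}\label{eq: model}
(\pi t)^{-d} \exp\big( -|z|^2/t - a_i z_i - a'_i \bar z_i + tR \big).
\end{equation}

Apply $D$ and set $z=0$.
The coefficient of $t^{r-d}$ has weight at most $2d+2j+4r$, so its supertrace vanishes unless $r \geq -j/2$.
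This is the first claim.
A monomial $q^\beta$ acts on \eqref{eq: model} as multiplication by $(-\bar z/t)^\beta$, which vanishes at $z=0$ unless $\beta = 0$.
This gives the second.
\end{proof}

\subsection{The wheel with $d-1$ vertices}

\begin{proof}[Proof of Theorem \ref{thm: div}]
Put $k = d-1$.
The field $B$ does not appear in $I$, so every edge carries the $\beta\gamma$ propagator.
The only graph that contributes is the wheel with $k$ vertices.
Up to a nonzero constant, its weight is $\int_{[\epsilon,L]^k} f(t) \,\dd t$, where
\[
f(t) = \Str\big( A \dbar^* e^{-t_1 \Box} \cdots A \dbar^* e^{-t_k \Box} \big).
\]
The operator $\dbar^*$ commutes with $\Box$ and squares to zero.
Working from the right, we may therefore replace every factor $A\dbar^*$ except the first by $[\dbar^*,A]$.

Put $\lambda = t_1 + \cdots + t_k$ and apply Lemma \ref{lem: commute}.
The term with no commutators is $\Str(De^{-\lambda\Box})$, where
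\[
D = A \dbar^* [\dbar^*,A]^{k-1}
\]
has weight $4 + 2(k-1) = 2d$.
Each commutator with $\Box$ raises the weight by at most $2$.
By Lemma \ref{lem: supertrace}, a term with $j \geq 1$ commutators is $O(\lambda^{j-d-\lfloor j/2 \rfloor})$, hence $O(\lambda^{1-d})$.

By \eqref{eq: sym1} and \eqref{eq: sym2}, the symbol of $D$ is a polynomial in the $q_i$ with constant term $D_0 = A\, T\, (-\chi^i \partial_i A)^{k-1}$.
The substitution $\chi^i \mapsto \dd z_i$, $\psi^i \mapsto \dd \bar z_i$ sends $T$ to $-\sqrt{-1}\,\partial\omega_g$ and $\chi^i \partial_i A$ to $\partial A$.
In top weight it agrees with $\str(-)\,\mathrm{vol}$ up to a nonzero constant.
Hence
\[
f(t) = c'_d\, \lambda^{-k-1} \int_X \partial \omega_g \wedge A \wedge (\partial A)^{d-2} + O(\lambda^{-k}), \qquad c'_d \neq 0,
\]
uniformly on $(0,L]^k$.
The formula of the theorem follows, because
\[
\int_{[\epsilon,L]^k} \frac{\dd t}{\lambda^{k+1}} = \frac{1}{k \cdot k!\, \epsilon} + O(1), \qquad \int_{[\epsilon,L]^k} \frac{\dd t}{\lambda^{k}} = O(|\log \epsilon|).
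\]

Finally, suppose $\partial \omega_g \neq 0$.
By Stokes' theorem the multilinear form
\[
\int_X \partial\omega_g \wedge A^{(1)} \wedge \partial A^{(2)} \wedge \cdots \wedge \partial A^{(k)}
\]
on $\Omega^{0,1}(X)$ is symmetric.
By polarization, it is enough to show that it is nonzero.
Choose a chart in which the coefficient $\mu$ of some $\dd z_a \,\dd z_b \,\dd \bar z_c$ in $\partial\omega_g$ is not identically zero.
Pick $c' \neq c$, and let $A^{(1)} = h \,\dd \bar z_{c'}$ with $h$ supported in the chart.
Near the support of $h$, take the other $d-2$ forms to be of the shape $z_i \,\dd \bar z_j$, using each $i \notin \{a,b\}$ and each $j \notin \{c,c'\}$ once.
The integral is then a nonzero multiple of $\int \mu h$, which is nonzero for suitable $h$.
\end{proof}

\appendix

\section{Some heat kernel analysis}

We use the following form of the heat kernel expansion.
It does not require self-adjointness.

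\begin{thm}[{\cite[Theorems 2.26 and 2.30]{BGV}}]\label{thm: bgv}
Let $\HH$ be a generalized Laplacian on a vector bundle over a Riemannian manifold of dimension $2d$, and let $\varphi$ be one quarter of the squared distance.
Near the diagonal, the heat equation has a unique formal solution $e^{-\varphi/t} \sum_{r \geq 0} t^{r-d} u_r$ with smooth $u_r$ such that $u_0$ is $(4\pi)^{-d}$ times the identity on the diagonal, relative to the Riemannian volume.

Suppose the manifold is compact, and multiply the partial sums by a cutoff equal to $1$ near the diagonal.
For each $\nu$, the kernel of $e^{-t\HH}$ differs from every sufficiently long partial sum by a kernel whose derivatives of order at most $\nu$ in $(z,w,t)$ are $O(t^\nu)$.
\end{thm}

\begin{lem}\label{lem: division}
Let $f(w,\xi)$ be smooth near $\xi=0$.
Suppose that for every $w$ its Taylor series in $\xi,\bar\xi$ lies in the ideal $(\bar\xi_1,\ldots,\bar\xi_d)^k$.
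Then locally $f = \sum_{|\beta|=k} \bar\xi^\beta f_\beta$ with $f_\beta$ smooth.
\end{lem}
\begin{proof}
Divide the Taylor series monomial by monomial, and realize the quotients as smooth functions by Borel's lemma.
The remainder $f'$ vanishes to infinite order at $\xi = 0$, so $f'/|\xi|^{2k}$ is smooth.
Since $|\xi|^{2k}$ lies in the ideal, so does $f'$.
\end{proof}

The last lemma is a standard commutator expansion; compare \cite{CM}.

\begin{lem}\label{lem: commute}
Let $X$ be compact, let $D_1,\ldots,D_k$ be differential operators on $\Omega^{0,*}(X)$ of degree zero, and put $\lambda = \sum t_i$.
Uniformly on $(0,L]^k$, the function $\Str(D_1 e^{-t_1\Box} \cdots D_k e^{-t_k\Box})$ is $O(1)$ plus a finite sum of terms
\[
P(t)\, \Str\big( D_1\, \mathrm{ad}_\Box^{j_2}(D_2) \cdots \mathrm{ad}_\Box^{j_k}(D_k)\, e^{-\lambda\Box} \big).
\]
Here $P$ is a homogeneous polynomial of degree $j_2 + \cdots + j_k$, equal to $1$ when that degree is zero.
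\end{lem}
\begin{proof}
Move the heat operators to the right, one factor at a time, by Taylor's formula:
\begin{multline*}
e^{-s\Box} D = \sum_{j<N} \frac{(-s)^j}{j!}\, \mathrm{ad}_\Box^j(D)\, e^{-s\Box} \\
+ \frac{(-s)^N}{(N-1)!} \int_0^1 (1-r)^{N-1} e^{-rs\Box}\, \mathrm{ad}_\Box^N(D)\, e^{-(1-r)s\Box} \,\dd r .
\end{multline*}
To bound the remainders, consider a product of differential operators of total order $\mu$ and heat operators of total time $\lambda$.
One of the times $s$ is at least a fixed fraction of $\lambda$, and by cyclicity we may put that heat operator last.
The rest of the product is uniformly bounded from the Sobolev space $H^\mu$ to $L^2$.
By Weyl's law, $(1+\Box)^{\mu/2} e^{-s\Box}$ has trace norm $O(s^{-d-\mu/2})$.
So the supertrace of the product is $O(\lambda^{-d-\mu/2})$.

Since $\Box$ has scalar principal symbol, each commutator raises the order by at most one, and it comes with a factor $O(\lambda)$.
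Every remainder contains at least $N$ commutators, so it is bounded once $N$ is large.
\end{proof}

\end{document}
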